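\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{protocol}{Protocol}
\DeclareMathOperator{\soc}{sc}
\DeclareMathOperator{\cost}{cost}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bc}{\mathbf{c}}

\title{Strategic Voters Beat Metric Distortion 3\\ When Front-Runners Are Drawn from a Poll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarantees in metric voting usually assume sincere voters. The usual alternative, strategyproofness, leaves only random dictatorships, whose distortion tends to $3$. We show that a simple protocol does better \emph{because} it is manipulated. Every voter names a candidate in a poll, two front-runners are drawn from the poll by lot, and an approval vote tilts a coin flip between them. With sincere answers to the poll, this protocol has distortion $3$. With strategic answers, every correlated equilibrium, and hence every mixed Nash equilibrium, has expected distortion at most $8/3$. Voters who learn from repeated polls approach the same guarantee. Randomization is essential: a deterministic mechanism that always has a pure equilibrium has one with distortion $2m-1$, where $m$ is the number of candidates. We also show that the leader rule returns infinitely often to a candidate with distortion $\Omega(\sqrt m)$, however it is started. These results address the questions of Frank and Peters on manipulation and on polling dynamics.
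\end{abstract}

\section{Introduction}

In the metric model of voting, voters and candidates are points of an unknown metric space, and each voter's cost is her distance to the winner. The \emph{distortion} of a rule is the worst ratio between the total cost of its outcome and that of the best candidate \cite{ABE}. For sincere voters who submit full rankings, this quantity is well understood. The best deterministic rules have distortion $3$ \cite{GHS}, and the best randomized rules have distortion between $2.1126$ \cite{CR} and $2.1248$ \cite{Cai}.

Frank and Peters \cite{FP} recently obtained constant distortion with much simpler ballots. They first poll the voters' first choices. Each voter then approves the shortest initial segment of her ranking that covers a fixed share of the poll. This yields distortion $2+\sqrt5$, provided that everyone complies. Voters can gain by not complying, and Frank and Peters ask how much this matters. They also ask whether repeated polling, for example under the leader rule of Laslier \cite{Laslier}, leads to good candidates.

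The first question concerns the whole area, since the rules behind all of the upper bounds above can be manipulated. Insisting on strategyproofness is costly. By Gibbard's theorem \cite{Gibbard}, a strategyproof rule with finite distortion is a random dictatorship, so it cannot beat $3$ in large elections. We therefore allow manipulation and ask what happens in equilibrium.

Consider the instance on which random dictatorship performs worst. Each voter has her own favorite, whom everybody else dislikes, and a compromise candidate is almost as good for every voter as her favorite. A sincere poll never mentions the compromise. Now suppose that the candidates named in the poll must face each other in a vote. A voter then does better by naming the compromise, since it is more likely to defeat an opponent she dislikes. She will keep naming her favorite only if she likes it \emph{much} more, and in that case the favorites are not so bad compared with the compromise. In this way strategic behavior brings preference intensities into a ballot that contains only a name. We show that this effect gives a guarantee on every instance.

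\subsection{Our Contribution}

We introduce the \emph{random front-runner protocol} (Protocol~\ref{proto}). Our main result (Theorem~\ref{thm:main}) is that each of its correlated equilibria has expected distortion at most $8/3$. This holds for every metric space and any number of voters and candidates. The analysis is within $1/9$ of being tight for this protocol. Table~\ref{tab} compares the bound with the natural alternatives.

\begin{table}[h]
\centering
\begin{tabular}{lll}
Mechanism & Behavior & Distortion\\ \hline
any deterministic mechanism & pure Nash equilibrium & $\ge 2m-1$ (Theorem~\ref{thm:det})\\
approval voting & leader rule & $\Omega(\sqrt m)$ (Theorem~\ref{thm:leader})\\
any strategyproof rule & sincere & $\ge 3$ (Theorem~\ref{thm:sincere})\\
any lottery based on the ballots of \cite{FP} & sincere & $\ge 3$ (Theorem~\ref{thm:sincere})\\
Protocol~\ref{proto} & sincere & $\ge 3$ (Example~\ref{ex})\\
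Protocol~\ref{proto} & correlated equilibrium & in $[23/9,\,8/3]$ (Theorems~\ref{thm:main}, \ref{thm:tight})\\
any mechanism & equilibrium & $\ge 2$ (Theorem~\ref{thm:two})
\end{tabular}
\caption{Worst-case distortion in large elections.}
\label{tab}
\end{table}

The main bound degrades linearly with the voters' regret. Consequently, voters who run a standard learning algorithm on repeated polls approach distortion $8/3$ (Corollary~\ref{cor:learn}). The number of polls needed for a given per-voter error does not depend on the number of voters.

We do not determine the best distortion attainable in equilibrium, which lies between $2$ and $8/3$. Nor do we improve the bounds for sincere voters with full rankings. That problem is a different one and remains open.

\subsection{Related Work}

Random dictatorship has distortion $3-2/n$ for $n$ voters \cite{AP,FFG}. Charikar, Ramakrishnan, Wang, and Wu \cite{CRWW} gave the first rule with distortion bounded away from $3$, and their bound was improved in \cite{Frank,Shah,Cai}, among others. All of these rules take the reported preferences at face value. Feldman, Fiat, and Golomb \cite{FFG} study truthful mechanisms for metric voting and prove lower bounds for them.

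The closest protocol to ours is the Random Referee mechanism of Fain, Goel, Munagala, and Prabhu \cite{Fain}, in which a random voter chooses between the favorites of two others. Our protocol induces a mixture of this mechanism and random dictatorship. What is new is the analysis of strategic nominations. The approval strategy in our second round is the classical response to two front-runners \cite{MW,Laslier}.

B\"orgers and Smith \cite{BS} showed, outside the metric model, that a manipulable mechanism can improve on random dictatorship. Br\^anzei, Caragiannis, Morgenstern, and Procaccia \cite{BCMP} study the price of anarchy of voting in terms of scores. Implementation theory can approximate very general rules in Nash equilibrium \cite{Maskin,AS}, and this might be used to transfer sincere bounds. Its mechanisms, however, ask each voter to report everybody's preferences and rely on devices such as integer games. Our game is finite, uses ordinary ballots, and has a guarantee for all correlated equilibria.

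Our upper bound lets every player deviate to the optimum, as in smoothness arguments \cite{Roughgarden}. It measures distances from the optimal candidate, as in \cite{CR,CRWW}. Theorem~\ref{thm:det} is an application of Maskin monotonicity \cite{Maskin}. The shifted blocks in Theorem~\ref{thm:leader} are inspired by Kempe's lower bound for ranked pairs \cite{Kempe}.

\section{Preliminaries and Notation}

There is a set $N=\{1,\dots,n\}$ of voters and a set $C$ of $m$ candidates. Voter $i$ has a strict ranking $\succ_i$ of $C$. A pseudo-metric $d$ on $N\cup C$ is \emph{consistent} with the rankings if $a\succ_i b$ implies $d(i,a)\le d(i,b)$. An \emph{instance} consists of rankings and a consistent pseudo-metric. The social cost of $a$ is $\soc(a)=\sum_i d(i,a)$. Throughout, $o$ denotes a candidate of minimum social cost. The distortion of a random winner $W$ on an instance is $\E[\soc(W)]/\soc(o)$.

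For $a\ne b$, let $s(a,b)$ be the fraction of voters with $a\succ_i b$, and put $s(a,a)=\frac12$. Thus $s(a,b)+s(b,a)=1$ for all $a,b$. For a real number $z$, write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

Each voter minimizes her expected distance to the winner. In the game we study, an action is a candidate. We write $\bc=(c_1,\dots,c_n)$ for an action profile and $\cost_i(\bc)$ for the resulting expected distance of voter $i$. The \emph{swap regret} of $i$ under a distribution $\mu$ on action profiles is
\[
R_i(\mu)=\max_{\pi\colon C\to C}\ \E_{\bc\sim\mu}\big[\cost_i(\bc)-\cost_i(\pi(c_i),\bc_{-i})\big].
\]
The distribution $\mu$ is a \emph{correlated equilibrium} if $R_i(\mu)=0$ for all $i$. Every mixed Nash equilibrium is a correlated equilibrium, so one always exists.

\section{Distortion Bounds for Random Front-Runners}

\begin{protocol}[Random Front-Runners]\label{proto}\leavevmode
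\begin{enumerate}
\item Each voter $i$ names a candidate $c_i$.
\item Two voters are drawn independently and uniformly at random. The candidates $a$ and $b$ that they named are announced as the front-runners. If $a=b$, this candidate wins.
\item Otherwise, each voter submits an approval ballot. If $a$ and $b$ receive $n_a$ and $n_b$ approvals, then $a$ wins with probability $\frac12+\frac{n_a-n_b}{7n}$, and $b$ wins with the remaining probability.
\end{enumerate}
\end{protocol}

In the last step, it is optimal to approve the preferred front-runner and not the other one, whatever the other voters do. For instance, a voter can approve the shortest initial segment of her ranking that contains a front-runner. We assume that voters act in this way, using $\succ_i$ to break ties in distance. Then $a$ defeats $b$ with probability
\[
\varphi(a,b)=\tfrac5{14}+\tfrac27\,s(a,b)\in\big[\tfrac5{14},\tfrac9{14}\big],
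\]
and $\varphi(a,b)+\varphi(b,a)=1$. What remains is a game in the first step, with costs
\begin{equation}\label{eq:cost}
\cost_i(\bc)=\frac1{n^2}\sum_{j,l\in N}\Big(\varphi(c_j,c_l)\,d(i,c_j)+\varphi(c_l,c_j)\,d(i,c_l)\Big).
\end{equation}
The expected social cost of the winner is $\sum_i\cost_i(\bc)$.

\begin{example}\label{ex}
Take a star with $n\ge3$ legs of length $2$. Candidate $o$ is at the center and candidate $a_i$ is at the end of leg $i$. Voter $i$ lies on leg $i$ at distance $\rho\in[1,2]$ from the center. She ranks
\[
a_i\succ_i o\succ_i a_{i+1}\succ_i\dots\succ_i a_{i-1},
\]
with indices modulo $n$. Then $\soc(o)=n\rho$ and $\soc(a_i)=n(2+\rho)-2\rho$.

If $\rho=1$ and everyone names her first choice, the distortion is $3-2/n$. This profile is not an equilibrium. Voter $i$ is equally far from $a_i$ and $o$. By symmetry, $a_i$ defeats the other nominees with average probability $\frac12$, whereas $o$ defeats each of them with probability greater than $\frac12$. So she prefers to name $o$.
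\end{example}

\subsection{Distortion Upper Bound}

Fix an instance. For a candidate $b$ and a voter $i$, put
\[
x(b)=d(o,b),\qquad e_i(b)=d(i,b)-d(i,o).
\]
The triangle inequality gives
\begin{equation}\label{eq:tri}
|e_i(b)|\le x(b)\qquad\text{and}\qquad x(b)\le 2d(i,o)+e_i(b).
\end{equation}
A sincere voter has $e_i(c_i)\le0$, so her nominee is within $2d(i,o)$ of the optimum. This is the usual proof of distortion $3$. We will replace $e_i(c_i)\le 0$ by the inequality which says that voter $i$ does not want to name $o$. We begin by computing her gain from doing so.

\begin{lemma}\label{lem:dev}
For every profile $\bc$ and voter $i$, there is a number $w_i(\bc)\in[\frac5{14},\frac9{14}]$ such that
\[
\cost_i(\bc)-\cost_i(o,\bc_{-i})=\frac2n\Big(w_i(\bc)\,e_i(c_i)+\frac27\,D_i(\bc)\Big),
\]
where
\[
D_i(\bc)=\frac1n\sum_{l\in N}\big(s(c_l,c_i)-s(c_l,o)\big)\,e_i(c_l).
\]
\end{lemma}

\begin{proof}
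Only the terms of \eqref{eq:cost} with $j=i$ or $l=i$ change. Measure all distances of voter $i$ relative to $d(i,o)$. For $l\neq i$, each of the ordered pairs $(i,l)$ and $(l,i)$ contributes $\varphi(c_i,c_l)e_i(c_i)+(1-\varphi(c_i,c_l))e_i(c_l)$ before the deviation and $(1-\varphi(o,c_l))e_i(c_l)$ after it. The pair $(i,i)$ contributes $e_i(c_i)$ before and $0$ after. Hence the gain equals
\begin{equation}\label{eq:gain}
\frac2{n^2}\bigg(\frac{e_i(c_i)}2+\sum_{l\ne i}\Big(\varphi(c_i,c_l)\,e_i(c_i)+\big(\varphi(o,c_l)-\varphi(c_i,c_l)\big)e_i(c_l)\Big)\bigg).
\end{equation}
Now use the identities
\[
\tfrac12=\varphi(c_i,o)+\big(\varphi(o,c_i)-\varphi(c_i,c_i)\big)
\quad\text{and}\quad
\varphi(o,b)-\varphi(c_i,b)=\tfrac27\big(s(b,c_i)-s(b,o)\big).
\]
They give the claim with $w_i(\bc)=\frac1n\big(\varphi(c_i,o)+\sum_{l\ne i}\varphi(c_i,c_l)\big)$, which is an average of values of $\varphi$.
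\end{proof}

The weight $w_i$ differs between voters, so adding up the equilibrium conditions directly would overweight voters with strong nominees. We therefore divide each condition by its own weight before adding. To absorb the resulting variation, define
\[
L_i(\bc)=\frac1n\sum_{l\in N}\Big(\frac49\,s(c_l,c_i)\,e_i(c_l)^+-\frac45\,s(c_l,o)\,e_i(c_l)^+-\frac45\,e_i(c_l)^-\Big).
\]

\begin{lemma}\label{lem:eq}
For every distribution $\mu$ on profiles and every voter $i$,
\[
\E_{\bc\sim\mu}\big[x(c_i)+L_i(\bc)\big]\le 2d(i,o)+\frac{7n}5\,R_i(\mu).
\]
\end{lemma}

\begin{proof}
Write $e_i=e_i^+-e_i^-$ and recall that $0\le s\le1$. Comparing the sums term by term gives
\begin{equation}\label{eq:lambda}
\lambda D_i(\bc)\ge L_i(\bc)\qquad\text{for all $\bc$ and all $\lambda\in[\tfrac49,\tfrac45]$.}
\end{equation}
Fix a candidate $a$ with $\Pr[c_i=a]>0$ and condition on $c_i=a$. Let $\bar w$, $\bar D$, and $\bar L$ be the conditional expectations of $w_i$, $D_i$, and $L_i$. Let $r(a)$ be the positive part of the conditional expected gain from naming $o$. By Lemma~\ref{lem:dev},
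\[
\bar w\,e_i(a)+\tfrac27\bar D\le\tfrac n2\,r(a).
\]
Divide by $\bar w\in[\frac5{14},\frac9{14}]$. Since $\frac2{7\bar w}\in[\frac49,\frac45]$, inequality \eqref{eq:lambda} yields $e_i(a)+\bar L\le\frac{7n}5r(a)$. With \eqref{eq:tri}, we obtain
\[
x(a)+\bar L\le2d(i,o)+\tfrac{7n}5\,r(a).
\]
Finally, average over $a$. We have $\E[r(c_i)]\le R_i(\mu)$, as witnessed by the map that sends $a$ to $o$ when $r(a)>0$ and fixes $a$ otherwise.
\end{proof}

It remains to bound the social cost by $\sum_i(x(c_i)+L_i(\bc))$. This part does not involve equilibria. Fix an arbitrary profile $\bc$ and describe the nominee of voter $l$ by
\[
x_l=x(c_l),\qquad t_l=\frac1n\sum_{j}s(c_l,c_j),\qquad u_l=\frac1n\sum_i e_i(c_l)^+,\qquad v_l=\frac1n\sum_i e_i(c_l)^-.
\]
Here $t_l\in[0,1]$ is its average vote share against the poll. By \eqref{eq:tri} we have $0\le u_l\le x_l$. We may therefore write $u_l=(1-y_l)x_l$ with $y_l\in[0,1]$, taking $y_l=0$ when $x_l=0$.

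\begin{lemma}\label{lem:L}
We have
\[
\sum_i L_i(\bc)\ \ge\ \sum_l\Big(\frac49(t_l-y_l)^+x_l-\frac45\,y_l(1-y_l)\,x_l-\frac45\,v_l\Big).
\]
\end{lemma}

\begin{proof}
Exchange the sums over $i$ and $l$, and fix $l$. If $x_l=0$, all terms for $l$ vanish, so assume $x_l>0$.

Since $s\le1$ and $e_i(c_l)^+\le x_l$, we have
\[
s(c_l,c_i)\,e_i(c_l)^+\ge s(c_l,c_i)\,x_l-\big(x_l-e_i(c_l)^+\big).
\]
The average of the right side over $i$ is $(t_l-y_l)x_l$. The left side is nonnegative, so its average is at least $(t_l-y_l)^+x_l$. This gives the first term.

A voter with $c_l\succ_i o$ has $e_i(c_l)^+=0$. Hence $u_l\le(1-s(c_l,o))x_l$, that is, $s(c_l,o)\le y_l$. It follows that $s(c_l,o)u_l\le y_l(1-y_l)x_l$, which gives the second term. The third term is the definition of $v_l$.
\end{proof}

The vote could also do harm by favoring nominees that are far from the optimum. The next lemma limits this effect.

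\begin{lemma}\label{lem:sel}
We have $\sum_l\big(t_l-\frac12\big)x_l\le\frac12\sum_l t_l\,y_l\,x_l$.
\end{lemma}

\begin{proof}
Since $s-\frac12$ is antisymmetric,
\[
\sum_l\big(t_l-\tfrac12\big)x_l=\frac1n\sum_{(l,j)\colon x_l>x_j}\big(s(c_l,c_j)-\tfrac12\big)(x_l-x_j).
\]
Fix a pair with $x_l>x_j$ and put $\sigma=s(c_l,c_j)$. A voter with $c_l\succ_i c_j$ has $e_i(c_l)\le e_i(c_j)\le x_j$, and thus $x_l-e_i(c_l)^+\ge x_l-x_j$. For every other voter, $x_l-e_i(c_l)^+\ge0$. Averaging over the voters gives $y_lx_l\ge\sigma(x_l-x_j)$. As $\sigma-\frac12\le\frac12\sigma^2$, we get
\[
\big(\sigma-\tfrac12\big)(x_l-x_j)\le\tfrac12\,\sigma\,y_lx_l.
\]
The right side is nonnegative, so we may sum it over all pairs $(l,j)$. Dividing by $n$ proves the lemma.
\end{proof}

With these two lemmas, the bound on the social cost reduces to an inequality in two variables.

\begin{lemma}\label{lem:cost}
For every profile $\bc$,
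\[
\sum_i\cost_i(\bc)-\soc(o)\le\frac56\sum_i\big(x(c_i)+L_i(\bc)\big).
\]
\end{lemma}

\begin{proof}
The nominee of voter $l$ is selected with probability $\frac2{n^2}\sum_j\varphi(c_l,c_j)=\frac1n(\frac57+\frac47t_l)$. Its social cost is $\soc(o)+n(u_l-v_l)$. Hence the left side equals
\[
\sum_l\Big(\frac57+\frac47t_l\Big)\big((1-y_l)x_l-v_l\big).
\]
Bound the right side from below by Lemma~\ref{lem:L}. The terms in $v_l$ can then be dropped, because $\frac57\ge\frac56\cdot\frac45$. By Lemma~\ref{lem:sel}, adding $\frac16\sum_l(t_l-\frac12-\frac12t_ly_l)x_l$ to the right side can only decrease it. It therefore suffices to show that $\sum_lF(t_l,y_l)x_l\ge0$, where
\begin{align*}
F(t,y)&=\frac56\Big(1+\frac49(t-y)^+-\frac45y(1-y)\Big)+\frac16\Big(t-\frac12-\frac{ty}2\Big)-\Big(\frac57+\frac47t\Big)(1-y)\\
&=\frac1{28}+\frac y{21}+\frac23y^2-\frac{17}{42}t+\frac{41}{84}ty+\frac{10}{27}(t-y)^+.
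\end{align*}
For fixed $y\in[0,1]$, this function is affine in $t$ on $[0,y]$ and on $[y,1]$. At the three endpoints,
\[
F(0,y)=\frac1{28}+\frac y{21}+\frac23y^2,\qquad
F(y,y)=\frac{3-30y+97y^2}{84},\qquad
F(1,y)=\frac{1+125y}{756}+\frac23y^2.
\]
All three values are positive, the second because $30^2<4\cdot3\cdot97$. Hence $F>0$ on $[0,1]^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let the nominations in Protocol~\ref{proto} be drawn from any distribution $\mu$. Then the winner $W$ satisfies
\[
\E[\soc(W)]\le\frac83\,\soc(o)+\frac{7n}6\sum_iR_i(\mu).
\]
In particular, every correlated equilibrium has distortion at most $8/3$.
\end{theorem}

\begin{proof}
Take expectations in Lemma~\ref{lem:cost} and apply Lemma~\ref{lem:eq} to each voter. This gives
\[
\E[\soc(W)]-\soc(o)\le\frac56\Big(2\soc(o)+\frac{7n}5\sum_iR_i(\mu)\Big).\qedhere
\]
\end{proof}

\subsection{Distortion Lower Bounds}

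We first show that Theorem~\ref{thm:main} is nearly tight for our protocol.

\begin{theorem}\label{thm:tight}
For every $n\ge3$, there is an instance on which Protocol~\ref{proto} has a pure Nash equilibrium with distortion $\frac{23}9-\frac2n$.
\end{theorem}

\begin{proof}
Take Example~\ref{ex} with $\rho=\frac97$, and let every voter $i$ name $a_i$. The distortion is $\frac{2+\rho}{\rho}-\frac2n=\frac{23}9-\frac2n$.

If voter $i$ names $a_j$ with $j\ne i$, then every nominee is at the largest possible distance from her, so she does not gain. Now consider naming $o$. We have $e_i(a_i)=-\frac47$ and $e_i(a_l)=2$ for $l\ne i$. By symmetry, $\sum_{l\ne i}\varphi(a_i,a_l)=\frac{n-1}2$. The expression in the outer parentheses of \eqref{eq:gain} is therefore at most
\[
-\frac27+(n-1)\Big(-\frac27+2\Big(\frac9{14}-\frac12\Big)\Big)=-\frac27<0.\qedhere
\]
\end{proof}

Next, we consider two ways of working with sincere ballots. A \emph{strategyproof rule} maps rankings to lotteries so that reporting her true ranking minimizes a voter's expected cost, for all costs consistent with that ranking and all reports of the others.

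A \emph{sincere poll protocol} first collects the true first choices. It then gives each voter $i$ a threshold $k_i\in(0,1]$, possibly at random. She approves the shortest initial segment of her ranking that contains the first choices of at least $k_in$ voters. The winner is drawn from a lottery that depends arbitrarily on the first choices, thresholds, and ballots. The protocol of \cite{FP} is of this form.

\begin{theorem}\label{thm:sincere}
For $m\ge3$, every strategyproof rule has distortion at least $3-2/n$. For $m=2n$, every sincere poll protocol has distortion at least $3-4/n$.
\end{theorem}

\begin{proof}
A rule with finite distortion must elect a unanimous first choice, since all voters could be located at that candidate. We use the following form of Gibbard's theorem \cite{Gibbard,Duggan}: for $m\ge3$, a strategyproof rule with this property elects the first choice of a voter drawn from a fixed distribution. Some voter is drawn with probability at least $1/n$. On the line, place her at $1$, place $o$ and all other voters at $0$, and place all other candidates at $2$. Let her first choice be one of the latter. The distortion is at least $1+\frac2n(n-1)=3-2/n$.

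For the second claim, take candidates $a_1,\dots,a_n,o_1,\dots,o_n$. In profile $r$, voter $i$ ranks $a_i$ first and $o_r$ second. She then ranks the other candidates $o_j$, and finally the other candidates $a_j$ in a fixed order. Her ballot is either $\{a_i\}$, or it contains all $o_j$ and an initial segment of the remaining $a_j$. In both cases it does not depend on $r$. Hence there is an $r$ such that $o_r$ wins with probability at most $1/n$ in profile $r$.

Use the star of Example~\ref{ex} with $\rho=1$ and with $o_r$ at the center. Put the other $o_j$ at the end of one additional leg of length $2$. Then $\soc(o_r)=n$, and every other candidate has social cost at least $3n-2$. The distortion is at least $\frac1n+(1-\frac1n)(3-\frac2n)\ge3-\frac4n$.
\end{proof}

The last two bounds apply to arbitrary mechanisms. A mechanism gives each voter a set of messages and maps message profiles to lotteries over $C$. It is \emph{deterministic} if every such lottery is concentrated on one candidate.

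\begin{theorem}\label{thm:det}
Let $m\ge 2$ divide $n$. If a deterministic mechanism has a pure Nash equilibrium for every profile of rankings, then on some instance it has a pure Nash equilibrium with distortion $2m-1$.
\end{theorem}

\begin{proof}
Give each of the $m$ cyclic shifts of a fixed ranking to $n/m$ voters. Take a pure equilibrium, let $a$ be its outcome, and let $b$ be the cyclic predecessor of $a$. All voters prefer $b$ to $a$, except for the $n/m$ voters who rank $a$ first.

Move $b$ to the top for every voter who prefers it to $a$. No voter's set of candidates above $a$ changes, so the same messages still form an equilibrium. Now place $b$ and these voters at $0$, the remaining voters at $1$, and all other candidates at $2$. This is consistent with the new rankings. We have $\soc(b)=n/m$ and $\soc(a)=(2m-1)n/m$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $m=2$, let $n$ be even, and let $\varepsilon\in(0,1)$. Every mechanism that always has an equilibrium has one with distortion at least $2/(1+\varepsilon)$ on some instance.
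\end{theorem}

\begin{proof}
Let half of the voters prefer $a$ and half prefer $b$. Place $a$ and its supporters at $0$, the candidate $b$ at $2$, and its supporters at $1+\varepsilon$. Consider also the instance in which the roles of $a$ and $b$ are exchanged. Each voter's costs in the two instances differ by a positive affine transformation, so the instances have the same equilibria. In such an equilibrium, some candidate, say $b$, wins with probability at least $\frac12$. In the first instance, the distortion is then at least $\frac12\big(1+\frac{3-\varepsilon}{1+\varepsilon}\big)=\frac2{1+\varepsilon}$.
\end{proof}

\section{Repeated Polls}

Voters do not need to compute an equilibrium in order to benefit from Theorem~\ref{thm:main}. Suppose that the head-to-head shares $s(a,b)$ are public and that the first step of Protocol~\ref{proto} is polled $T$ times. In each round, every voter holds a lottery over nominees, and the poll publishes the average of these lotteries. By \eqref{eq:cost}, a voter can compare the expected costs of all her nominations using only the poll, the head-to-head shares, and her own lottery and costs.

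We use the following result of Blum and Mansour \cite{BM}. For $m$ actions with observed losses in $[0,1]$, there is an online algorithm whose total swap regret over $T$ rounds is $O(\sqrt{Tm\log m})$ against every sequence of losses.

\begin{corollary}\label{cor:learn}
Let $\Delta$ be the largest distance between two candidates. Suppose that every voter uses the algorithm of \cite{BM}, and that Protocol~\ref{proto} is run with the lotteries of a uniformly random round. Then
\[
\frac{\E[\soc(W)]}n\le\frac83\cdot\frac{\soc(o)}n+O\Big(\Delta\sqrt{\frac{m\log m}T}\Big).
\]
\end{corollary}

\begin{proof}
A given voter is drawn with probability at most $2/n$. Her nomination therefore changes her expected cost by at most $2\Delta/n$. After subtracting the smallest loss in each round, her losses lie in $[0,2\Delta/n]$. Let $\mu$ be the uniform mixture of the $T$ product distributions. Then $R_i(\mu)=O\big(\frac\Delta n\sqrt{m\log m/T}\big)$ for all $i$, and Theorem~\ref{thm:main} applies.
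\end{proof}

The leader rule behaves differently. Under this rule, each poll determines a \emph{leader} $w$ with the most approvals and a \emph{challenger} $c$ with the second most. In the next poll, every voter approves all candidates she prefers to $w$. She approves $w$ itself if and only if she prefers it to $c$. The following theorem allows any initial poll, including one produced by the protocol of \cite{FP}.

\begin{theorem}\label{thm:leader}
Let $m=K^2$ for an integer $K\ge2$. There is an instance with a candidate of distortion at least $\frac25\sqrt m$ that is the leader infinitely often, for every initial poll and every way of breaking ties.
\end{theorem}

\begin{proof}
The candidates are $1,\dots,m$. There are three \emph{far} voters, who prefer larger numbers, and $K$ \emph{near} voters $g=0,\dots,K-1$. Near voter $g$ puts candidate $a$ into block $\lfloor(a+g)/K\rfloor$. She prefers lower blocks and, within a block, larger numbers. For $a<b$, exactly $\min(b-a,K)$ voters prefer $a$ to $b$. The other $3+(K-(b-a))^+$ voters prefer $b$ to $a$.

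Suppose that the leader is $w<m$. In the next poll, $w+1$ receives $K+2$ approvals, and every candidate other than $w$ and $w+1$ receives at most $K+1$. The leader itself receives $K+2$ approvals if the challenger is $w-1$, and at most $K+1$ otherwise. So either $w+1$ becomes the leader at once, or it becomes the challenger and leads one round later. Thus, whenever the leader is not $m$, it climbs to $m$. In particular, $m$ leads infinitely often.

Put $d(g,a)=1+\lfloor(a+g)/K\rfloor$ for each near voter $g$. Give every far voter distance $K/2$ to all candidates. These distances are consistent with the rankings. We check that
\[
d(i,a)\le d(i,b)+d(j,b)+d(j,a)
\]
for all voters $i,j$ and candidates $a,b$. If $i$ is far, then $d(i,a)=d(i,b)$. If both voters are near, then $d(i,a)\le d(j,a)+1$ and $d(i,b)\ge1$. If $i$ is near and $j$ is far, then $d(i,a)\le K+1$ and the right side is at least $1+K$. Hence the distances extend to a pseudo-metric by taking shortest paths.

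Finally, $\soc(1)=\frac52K+1$ and $\soc(m)=K^2+\frac52K$. Their ratio is at least $\frac25K$.
\end{proof}

\section{Conclusion and Open Questions}

A poll followed by a vote between two randomly drawn nominees has distortion at most $8/3$ in every correlated equilibrium. In large elections this beats every strategyproof rule, every deterministic rule with sincere voters, and the same protocol with sincere voters. The guarantee is also approached by voters who learn from repeated polls.

The main open problem is to close the gap between $2$ and $8/3$. Strategic nominations depend on preference intensities, so the lower bound of $2.1126$ for sincere rankings does not apply to them. Is there a comparably simple protocol whose equilibria beat every sincere ranking-based rule? Natural candidates include protocols with more than two front-runners or with a nonlinear function $\varphi$. Our proof also conditions on each voter's own nomination, and we do not know whether a bound below $3$ holds for coarse correlated equilibria.

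\begin{thebibliography}{99}\small
\bibitem{AS} D.~Abreu and A.~Sen. Virtual implementation in Nash equilibrium. \emph{Econometrica}, 1991.
\bibitem{ABE} E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron. Approximating optimal social choice under metric preferences. \emph{Artificial Intelligence}, 2018.
\bibitem{AP} E.~Anshelevich and J.~Postl. Randomized social choice functions under metric preferences. \emph{Journal of Artificial Intelligence Research}, 2017.
\bibitem{BM} A.~Blum and Y.~Mansour. From external to internal regret. \emph{Journal of Machine Learning Research}, 2007.
\bibitem{BS} T.~B\"orgers and D.~Smith. Robust mechanism design and dominant strategy voting rules. \emph{Theoretical Economics}, 2014.
\bibitem{BCMP} S.~Br\^anzei, I.~Caragiannis, J.~Morgenstern, and A.~D. Procaccia. How bad is selfish voting? \emph{AAAI}, 2013.
\bibitem{Cai} Z.~Cai, F.~Frank, J.~Hastings, P.~Ramakrishnan, K.~Wang, and Q.~Ye. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259, 2026.
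\bibitem{CR} M.~Charikar and P.~Ramakrishnan. Metric distortion bounds for randomized social choice. \emph{SODA}, 2022.
\bibitem{CRWW} M.~Charikar, P.~Ramakrishnan, K.~Wang, and H.~Wu. Breaking the metric voting distortion barrier. \emph{SODA}, 2024.
\bibitem{Duggan} J.~Duggan. A geometric proof of Gibbard's random dictatorship theorem. \emph{Economic Theory}, 1996.
\bibitem{Fain} B.~Fain, A.~Goel, K.~Munagala, and N.~Prabhu. Random dictators with a random referee: Constant sample complexity mechanisms for social choice. \emph{AAAI}, 2019.
\bibitem{FFG} M.~Feldman, A.~Fiat, and I.~Golomb. On voting and facility location. \emph{EC}, 2016.
\bibitem{Frank} F.~Frank. An improved bound for the randomized metric distortion problem. arXiv:2608.17863, 2026.
\bibitem{FP} F.~Frank and J.~Peters. A constant metric distortion protocol for approval voting given plurality polls. arXiv:2608.28340, 2026.
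\bibitem{Gibbard} A.~Gibbard. Manipulation of schemes that mix voting with chance. \emph{Econometrica}, 1977.
\bibitem{GHS} V.~Gkatzelis, D.~Halpern, and N.~Shah. Resolving the optimal metric distortion conjecture. \emph{FOCS}, 2020.
\bibitem{Kempe} D.~Kempe. An analysis framework for metric voting based on LP duality. \emph{AAAI}, 2020.
\bibitem{Laslier} J.-F. Laslier. The leader rule: A model of strategic approval voting in a large electorate. \emph{Journal of Theoretical Politics}, 2009.
\bibitem{Maskin} E.~Maskin. Nash equilibrium and welfare optimality. \emph{Review of Economic Studies}, 1999.
\bibitem{MW} R.~B. Myerson and R.~J. Weber. A theory of voting equilibria. \emph{American Political Science Review}, 1993.
\bibitem{Roughgarden} T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM}, 2015.
\bibitem{Shah} N.~Shah. Draw, then draw: The metric distortion of random-size stable lotteries. arXiv:2608.29308, 2026.
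\end{thebibliography}

\end{document}
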